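\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\f}{\varphi}
\newcommand{\B}{\mathcal B}
\newcommand{\Om}{\Omega}

\begin{document}

\title[Haagerup property and counting measures]{The Haagerup property and actions on infinite measure spaces: a proof by counting}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Locally compact groups, Haagerup property, infinite invariant measures}

\begin{abstract}
We give a short proof of a theorem of Delabie, Jolissaint and Zumbrunnen: every locally compact, second countable group with the Haagerup property has a $C_0$-action with an invariant mean on a $\sigma$-finite measure space. The proof starts from the definition by positive definite functions. These provide a random colouring of the group, and the invariant measure is obtained by counting colours.
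\end{abstract}

\maketitle

\section{Introduction}

In this note, $G$ is a non-compact, locally compact, second countable (lcsc) group, and integrals over $G$ refer to a left Haar measure. We fix compact sets $K_1\subset K_2\subset\cdots$ such that every compact subset of $G$ lies in one of them.

The group $G$ has the \textit{Haagerup property} \cite{ccjjv} if there are continuous positive definite functions $\f_n$ on $G$, with $\f_n(e)=1$, which vanish at infinity and tend to $1$ uniformly on compact sets. Amenable groups have this property, and they are defined by the existence of an invariant mean on $L^\infty(G)$. Delabie, Jolissaint and Zumbrunnen \cite{DJZ} found that invariant means also detect the Haagerup property, once the action of $G$ on itself is replaced by an action of the following kind.

\begin{definition}
A measure-preserving action of $G$ on a measure space $(\Om,\B,\mu)$ is a $C_0$-\textit{dynamical system} if $\mu(gE\cap F)\to 0$ as $g\to\infty$ whenever $E,F\in\B$ have finite measure.
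\end{definition}

We write $\pi_\Om(g)\xi=\xi\circ g^{-1}$ for the associated representation on $L^2(\Om,\mu)$. Indicator functions are total in $L^2(\Om,\mu)$, so the definition says that all coefficients of $\pi_\Om$ vanish at infinity.

\begin{theorem}[{\cite[Theorem 1.5]{DJZ}}]\label{main}
If $G$ has the Haagerup property, then it acts continuously on a Polish space $\Om$ carrying a Borel measure $\mu$ such that:
\begin{enumerate}
\item [(1)] $\mu$ is $G$-invariant and $\sigma$-finite, $L^2(\Om,\mu)$ is separable, and $\pi_\Om$ is strongly continuous;
\item [(2)] the action is a $C_0$-dynamical system;
\item [(3)] there are non-negative unit vectors $\xi_N\in L^2(\Om,\mu)$ with $\langle\pi_\Om(g)\xi_N|\xi_N\rangle\to 1$ uniformly on compact sets, and $L^\infty(\Om,\mu)$ has a $G$-invariant mean.
\end{enumerate}
\end{theorem}

The topology on $\Om$ is not part of the statement in \cite{DJZ}; here it comes with the construction. The converse of the theorem is immediate, since one can take $\f_N=\langle\pi_\Om(\cdot)\xi_N|\xi_N\rangle$.

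\par\vspace{2mm}
We know of three earlier proofs. The original one starts from \cite[Theorem 2.2.2]{ccjjv}, which supplies a strongly mixing action on a probability space with an asymptotically invariant sequence of sets of measure $1/2$. It builds a measure on an infinite power of that space by Carath\'eodory's theorem, and then cuts it down to obtain continuity and $\sigma$-finiteness. Danilenko \cite{Dan} gave a much shorter proof, which is the closest to ours. He starts from the same theorem, forms a Moore--Hill restricted product measure, checks its invariance by a passage to the limit, and proves (2) by describing $L^2$ as an infinite tensor product. Delabie and Zumbrunnen \cite[Section 4]{DZ} start instead from a proper $1$-cocycle, and use the skew product of a Gaussian action with $\R$ studied in \cite{MV}. The transformations involved are defined almost everywhere, so for non-discrete $G$ a result such as Mackey's theorem \cite{Mac} is needed to get an action on points.

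The proof below uses no mixing theorem, no restricted product or tensor product, no proper cocycle and no point realization. The measure is a countable sum of copies of one probability measure. Its invariance and assertions (2) and (3) are all read from the probability of a single event, computed in \eqref{prob}.

\par\vspace{2mm}
Here is the idea when $G$ is countable. Take the $\f_n$ real-valued and tending to $1$ quickly, and let $x_1,x_2,\ldots$ be independent stationary Gaussian processes on $G$ with covariances $\f_1,\f_2,\ldots$. The \textit{colour} of $g\in G$ is the sequence of signs of $x_1(g),x_2(g),\ldots$. Almost surely, any two elements have colours that differ in finitely many places. Hence the countable set of sequences that eventually agree with the colour of $e$ is unchanged when the colouring is translated. We let $G$ act on pairs made of $x=(x_n)$ and one such sequence, by translating $x$ and leaving the sequence alone. Counting the sequences and averaging over $x$ gives an invariant measure. The $C_0$ property holds because, for fixed $N$, distant elements rarely have colours that agree at all places beyond $N$.

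Several ingredients are classical. The use of Gaussian half-spaces as almost invariant sets goes back to Connes and Weiss \cite{CW}, and also underlies \cite[Theorem 2.2.2]{ccjjv}. Coding a point by its membership in almost invariant sets, modulo finitely many changes, is an idea of Jones and Schmidt \cite{JS}. Integrals of counting measures are familiar from Feldman and Moore \cite{FM}. The diagonal action on an infinite product is taken from \cite{DJZ}, and product formulas like \eqref{key} appear in \cite{DJZ} and \cite{Dan}. The simplification lies in adding a coordinate on which $G$ acts trivially; see Remark \ref{compare}.

\par\vspace{2mm}
Section 2 produces the random signs from the functions $\f_n$. Section 3 contains the counting argument.

\section{Proof of Theorem \ref{main}, Part 1}

Let $S=L^2_{\mathrm{loc}}(G,\R)$, with the seminorms $\Vert x\Vert_V=(\int_V x^2)^{1/2}$ for $V\subset G$ open and relatively compact. It is a separable Fr\'echet space, and $G$ acts continuously on it by $(gx)(s)=x(g^{-1}s)$. Each $f\in C_c(G,\R)$ defines a continuous linear form $\ell_f(x)=\int_G fx$, and
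\[
\ell_f(g^{-1}x)=\ell_{gf}(x).
\]
These forms generate the Borel $\sigma$-algebra of $S$, because each $\Vert\cdot\Vert_V$ is the supremum of countably many of them. We recall the standard construction of a stationary Gaussian measure on $S$.

\begin{lemma}\label{gauss}
Let $\f$ be a real-valued, continuous positive definite function on $G$ with $\f(e)=1$. There is a $G$-invariant Borel probability measure $\nu$ on $S$ under which the $\ell_f$ are centred and jointly Gaussian, with covariance
\begin{equation}\label{cov}
\int_S\ell_f\,\ell_{f'}\,d\nu=\iint f(s)f'(t)\f(t^{-1}s)\,ds\,dt.
\end{equation}
\end{lemma}
\begin{proof}
The GNS construction gives a continuous map $v$ from $G$ to a separable real Hilbert space such that $\f(t^{-1}s)=\langle v(s)|v(t)\rangle$. Let $u_j(s)$ be the coordinates of $v(s)$ in an orthonormal basis, so that $\f(t^{-1}s)=\sum_ju_j(s)u_j(t)$ and $\sum_ju_j^2=1$. Let $Z_j$ be independent standard normal variables. For every $V$ as above,
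\[
\E\,\Big\Vert\sum_{j=p}^qZ_ju_j\Big\Vert_V^2=\sum_{j=p}^q\Vert u_j\Vert_V^2
\quad\text{and}\quad
\sum_j\Vert u_j\Vert_V^2=\int_V ds<\infty.
\]
Thus $\sum_jZ_ju_j$ converges in probability in $S$. Let $\nu$ be the law of its sum. The variables $\sum_jZ_j\ell_f(u_j)$ are centred and jointly Gaussian with covariance $\sum_j\ell_f(u_j)\ell_{f'}(u_j)$, which gives \eqref{cov}. This covariance determines $\nu$, and it is unchanged when $(f,f')$ is replaced by $(gf,gf')$. Hence $\nu$ is invariant.
\end{proof}

\begin{proposition}\label{signs}
If $G$ has the Haagerup property, there are $G$-invariant Borel probability measures $\nu_n$ on $S$ and Borel sets $A_n\subset S$ such that, for every $n\ge1$, the function $d_n(g):=\nu_n(gA_n\bigtriangleup A_n)$ satisfies:
\begin{enumerate}
\item [(a)] $d_n\le 2^{-n}$ on $K_n$;
\item [(b)] $d_n(g)\to 1/2$ as $g\to\infty$.
\end{enumerate}
\end{proposition}
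\begin{proof}
Replace $\f_n$ by its real part, and let $\nu_n$ be the measure given by Lemma \ref{gauss}. Fix $f\in C_c(G,\R)$ with $f\ge0$ and $\int_Gf=1$, and put $A_n=\{\ell_f>0\}$, so that $gA_n=\{\ell_{gf}>0\}$. Under $\nu_n$, the variables $\ell_{gf}$ and $\ell_f$ have covariance
\[
r_n(g)=\iint f(s)f(t)\f_n(t^{-1}gs)\,ds\,dt
\]
and common variance $r_n(e)$. As $f$ has compact support, each $r_n$ vanishes at infinity and $r_n\to1$ uniformly on compact sets. In particular, we may assume that $r_n(e)>0$ for all $n$.

Up to a positive factor, the pair $(\ell_{gf},\ell_f)$ is distributed as $(\langle Z|a\rangle,\langle Z|b\rangle)$, where $Z$ is a standard Gaussian vector in $\R^2$ and $a,b$ are unit vectors with $\langle a|b\rangle=r_n(g)/r_n(e)$. The two signs differ when $Z$ falls in one of two opposite sectors, each with opening equal to the angle between $a$ and $b$. By rotation invariance,
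\[
d_n(g)=\frac1\pi\arccos\frac{r_n(g)}{r_n(e)}.
\]
This proves (b). It also shows that $d_n\to0$ uniformly on compact sets, so (a) holds after passing to a subsequence.
\end{proof}

\begin{remark}
For discrete $G$, one has $S=\R^G$ and one can take $f=\delta_e$, so that $r_n=\f_n$. For any $G$, the mixing action and a subsequence of the sets provided by \cite[Theorem 2.2.2]{ccjjv} also satisfy (a) and (b). A reader who grants that result, as \cite{DJZ} and \cite{Dan} do, needs only the next section to obtain (1), (2) and (3) for a Borel action.
\end{remark}

\section{Proof of Theorem \ref{main}, Part 2}

Let $\nu_n$, $A_n$ and $d_n$ be as in Proposition \ref{signs}. We give $X=\prod_{n\ge1}S$ the diagonal action of $G$ and the invariant probability measure $\Pp=\bigotimes_n\nu_n$. Let $Y=\prod_{n\ge1}\{0,1\}$. For $x\in X$ and $N\ge1$, put
\[
Y_N(x)=\{y\in Y: y_n=\chi_{A_n}(x_n)\ \text{for all}\ n>N\},
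\qquad
Y_\infty(x)=\bigcup_{N\ge 1}Y_N(x).
\]
The set $Y_N(x)$ has $2^N$ elements. Two sets $Y_N(x)$ and $Y_N(x')$ are disjoint or equal, and in the second case $Y_\infty(x)=Y_\infty(x')$.

The equality $Y_N(g^{-1}x)=Y_N(x)$ means that $x_n\notin gA_n\bigtriangleup A_n$ for all $n>N$. By independence,
\begin{equation}\label{prob}
p_N(g):=\Pp\big(\{x: Y_N(g^{-1}x)=Y_N(x)\}\big)=\prod_{n>N}\big(1-d_n(g)\big).
\end{equation}

\begin{lemma}\label{pN}
For every $N$, one has $p_N\ge1-2^{-N}$ on $K_N$, and $p_N(g)\to0$ as $g\to\infty$.
\end{lemma}
\begin{proof}
On $K_N$, condition (a) gives $p_N\ge1-\sum_{n>N}d_n\ge1-2^{-N}$. Keeping only $k$ factors in \eqref{prob} and using (b), we get $\limsup_{g\to\infty}p_N(g)\le2^{-k}$ for every $k$.
\end{proof}

\begin{definition}
Let $\Om$ be the Polish space $X\times Y$, with the continuous action $g(x,y)=(gx,y)$. For a Borel set $E\subset\Om$ with sections $E_x=\{y:(x,y)\in E\}$, put
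\[
\mu(E)=\int_X\#\big(E_x\cap Y_\infty(x)\big)\,d\Pp(x).
\]
Finally, let $\Om_N=\{(x,y): y\in Y_N(x)\}$.
\end{definition}

To see that $\mu$ is a measure, write $\theta(x)=(\chi_{A_n}(x_n))_n$ and let $\Lambda\subset Y$ be the countable group of finitely supported sequences, with addition modulo $2$. The integrand equals $\sum_{\lambda\in\Lambda}\chi_E(x,\theta(x)+\lambda)$. So $\mu$ is the sum of the images of $\Pp$ under the Borel maps $x\mapsto(x,\theta(x)+\lambda)$.

\begin{proposition}\label{count}
The measure $\mu$ is $G$-invariant. The Borel sets $\Om_N$ increase to a set whose complement is $\mu$-null, and for all $g\in G$,
\begin{equation}\label{key}
\mu(\Om_N)=2^N,\qquad \mu(g\Om_N\cap\Om_N)=2^Np_N(g).
\end{equation}
\end{proposition}
\begin{proof}
Fix $g\in G$. Since $p_N(g)\to1$ by Lemma \ref{pN}, we have $Y_\infty(g^{-1}x)=Y_\infty(x)$ for almost every $x$. As $(gE)_x=E_{g^{-1}x}$ and $\Pp$ is invariant,
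\[
\mu(gE)=\int_X\#\big(E_{g^{-1}x}\cap Y_\infty(g^{-1}x)\big)\,d\Pp(x)=\mu(E).
\]
The sections $Y_N(x)$ of $\Om_N$ have $2^N$ elements and increase to $Y_\infty(x)$. This gives the second assertion and the value of $\mu(\Om_N)$. The section of $g\Om_N\cap\Om_N$ at $x$ is $Y_N(g^{-1}x)\cap Y_N(x)$. It has $2^N$ elements with probability $p_N(g)$, and is empty otherwise.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
(1) By Proposition \ref{count}, $\mu$ is invariant and $\sigma$-finite. The Borel $\sigma$-algebra of $\Om$ is countably generated, so $L^2(\Om,\mu)$ is separable. Strong continuity of $\pi_\Om$ holds for every measurable, measure-preserving action of an lcsc group on a $\sigma$-finite space whose $L^2$-space is separable \cite[Proposition A.6.1]{BHV}.

(2) If $E$ and $F$ have finite measure, then invariance and \eqref{key} give
\[
\mu(gE\cap F)\le\mu(E\setminus\Om_N)+\mu(F\setminus\Om_N)+2^Np_N(g).
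\]
The first two terms are as small as we like for $N$ large. Once $N$ is fixed, the third tends to $0$ as $g\to\infty$, by Lemma \ref{pN}.

(3) Put $\xi_N=2^{-N/2}\chi_{\Om_N}$. By \eqref{key}, these are non-negative unit vectors with
\[
\langle\pi_\Om(g)\xi_N|\xi_N\rangle=p_N(g),
\]
which lies between $1-2^{-N}$ and $1$ for $g\in K_N$. Moreover,
\[
2^{-N}\mu(g\Om_N\bigtriangleup\Om_N)=2\big(1-p_N(g)\big)\to0
\]
for every $g$ as $N\to\infty$. Hence any weak$^*$ cluster point of the means $h\mapsto2^{-N}\int_{\Om_N}h\,d\mu$ on $L^\infty(\Om,\mu)$ is $G$-invariant.
\end{proof}

\begin{remark}\label{compare}
Let us describe how this system relates to the earlier ones. Our sets satisfy $\nu_n(A_n)=1/2$. For $y\in Y$, let $A_n^y$ be $A_n$ if $y_n=1$ and its complement otherwise. Let $\mu_y$ be the increasing limit of the measures $\bigotimes_{n\le N}2\nu_n\otimes\bigotimes_{n>N}2\nu_n|_{A_n^y}$; this is a restricted product of the kind used in \cite{Dan}. Comparing factor by factor on $\Om_N$ shows that $\mu=\int_Y\mu_y\otimes\delta_y\,dy$, where $dy$ is the uniform probability measure. Thus averaging over $y$ turns the restricted products into a counting measure. The price is that our action is not ergodic, since $y$ is invariant. Theorem \ref{main} does not ask for ergodicity, but we do not recover the ergodic refinements in \cite{Dan} and \cite{DZ}.

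In the coordinates $(x,\lambda)$, where $y=\theta(x)+\lambda$, the action becomes the skew product $g(x,\lambda)=(gx,\lambda+\theta(x)+\theta(gx))$. Here $\Lambda$ plays the role that $\R$ has in \cite{DZ}. This formula defines a point of $X\times\Lambda$ only off a null set that depends on $g$, whereas in the coordinates $(x,y)$ the action is defined everywhere. That is why non-discrete groups need no separate treatment.
\end{remark}

\end{document}
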